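\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\SK}{\operatorname{SK}_1}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ddet}{\operatorname{ddet}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ov}{\overline}
\newcommand{\qq}{\mathbb Q}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title[Two comparison theorems for $\SK$]
{Short proofs of two comparison theorems for $\SK$ of graded
division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


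\begin{document}

\begin{abstract}
Short proofs are given, in full generality, of two theorems of Hazrat
and Wadsworth. The group $\SK$ does not change when a tame division
algebra over a henselian field is replaced by its associated graded
ring, nor when a graded division algebra is replaced by its ring of
quotients. For the first theorem, the transfer of a single element
from a tame splitting field is computed in two ways. For the second,
the grading is used to deform an element to a homogeneous one, and two
companion matrices are compared. No induction on the index or on the
rank of the grade group is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be a tame central division algebra over a henselian valued
field $F$, with associated graded ring $\gr(D)$. Let $E$ be a graded
division algebra with torsion-free abelian grade group, and let $q(E)$
be its quotient division algebra. The main results of Hazrat and
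Wadsworth in \cite{HW} (Th.~4.8 and Th.~5.7 there) are the isomorphisms
of reduced Whitehead groups
$$
\SK(D)\ \cong\ \SK(\gr(D))
\qquad\text{and}\qquad
\SK(E)\ \cong\ \SK(q(E)).
$$
They allow $\SK$ of many division algebras to be computed with
homogeneous elements. In this paper we give simpler proofs of both,
with no restriction on the residue characteristic, the valuation, or
the grade group.

The difficult part of the first isomorphism is the Congruence Theorem,
which says that a principal unit of $D$ of reduced norm $1$ is a product
of commutators. It goes back to Platonov \cite{P1} for complete discrete
valuations, and was asserted in general by Ershov \cite{Er}. Hazrat
\cite{H} has a short proof when the residue characteristic does not
divide $\ind(D)$. The general proof in \cite{HW}, Appendix~B, treats
inertially split algebras of prime power index by Platonov's induction
through centralizers, and algebras of index prime to the residue
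characteristic as in \cite{H}. It then joins the two cases by primary
decomposition, using a splitting base and valuation estimates for row
reduction. See \cite{TW}, Ch.~11, for a later account of the theory.

We treat all tame algebras at once (Th.~\ref{congruence}). If $L$ is a
tame Galois splitting field of $D$, Hensel's Lemma exhibits any
principal unit $a$ of $D$ as the transfer of an element
$1+m\otimes\theta$ of $D\otimes_FL\cong M_n(L)$. When $\Nrd_D(a)=1$, the
determinant of this matrix is a principal unit of $L$ of norm $1$. It is
therefore a product of elements $\sigma(u)/u$, and the transfer kills
these. The transfer itself is standard, and it occurs in \cite{HW},
Lemma~B.2, where it serves to descend along extensions of degree prime
to the index. Hilbert~90 and Sylow subgroups, which Platonov's argument
also uses, enter here only in a classical lemma about fields.

The second isomorphism originates in work of Platonov and
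Yanchevski\u\i\ \cite{PY} on skew rational functions. In \cite{HW},
\S5, it is proved by reducing to the grade group $\mathbb Z^r$ and
descending a tower of $r$ twisted polynomial rings. Each step uses a
divisor group, a reduced norm on divisors, and the Tate cohomology of a
permutation module. Recently Khanh, Khoa and Wadsworth \cite{KKW} gave
another proof which, as outlined in their introduction, first
establishes that the cokernel of $K_1(E)\to K_1(q(E))$ is torsion-free.

Our proof (Th.~\ref{stability}) needs only one central variable $t$,
whatever the grade group. Multiplying each homogeneous component by a
suitable power of $t$ joins an element of reduced norm $1$ to a
homogeneous element. This substitution is borrowed from the $K$-theory
of graded rings, where it is known as the Swan--Weibel homotopy trick
(see \cite{L}, Ch.~V). That the two ends agree modulo commutators is a
form of Platonov's stability theorem \cite{P2}, and of one half of
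Voskresenski\u\i's description of $\SK$ by $R$-equivalence
(\cite{V}, \S18). We quote neither result, and prove what is needed by
linear algebra (Lemma~\ref{companion}). The torsion-freeness theorem of
\cite{KKW} comes out of the same argument (Remark~\ref{torsionfree}).

Section~\ref{prelim} sets up notation and lists the background that we
assume. The first isomorphism is proved in Section~\ref{valued} and the
second in Section~\ref{quotient}; these two sections are independent of
each other. Appendix~\ref{units} contains the lemma about fields
mentioned above. No result of \cite{HW} or \cite{KKW} is assumed.

\section{Graded and valued division algebras}\label{prelim}

All division algebras, graded or not, have finite rank over their
centers. For such an algebra $A$, let $A'=[A^*,A^*]$, let $A^{(1)}$ be
the group of units of reduced norm $1$, and put $\SK(A)=A^{(1)}/A'$.

Let $A$ be a central division algebra of index $n$ over a field $k$.
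The reduced characteristic polynomial of $a\in A$ has degree $n$, is a
power of the minimal polynomial of $a$ over $k$, and has constant term
$(-1)^n\Nrd_A(a)$. Left multiplication by $a$ on $A$ has determinant
$\Nrd_A(a)^n$ over $k$. For a finite-dimensional right $A$-vector
space $W$, we have the Dieudonn\'e determinant
$$
\ddet\colon \Aut_A(W)\ \longrightarrow\ A^*/A'
$$
(see \cite{D}, \S20). It is a homomorphism and can be computed from
the matrix in any base. For a block triangular matrix it is the product
of the determinants of the diagonal blocks. For a matrix over a subfield
of $A$ it is the class of the ordinary determinant.

A \emph{graded division algebra} is a ring
$E=\bigoplus_{\gamma\in\Gamma}E_\gamma$, graded by a torsion-free abelian
group $\Gamma$, whose nonzero homogeneous elements are units. Since
$\Gamma$ can be totally ordered, $E$ has no zero divisors and all its
units are homogeneous. The center $T$ of $E$ is a graded subring, and
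$E$ has a homogeneous $T$-base. If $q(T)$ is the quotient field of $T$,
then $q(E)=E\otimes_Tq(T)$ is a central division algebra over $q(T)$ of
dimension $[E:T]$. The reduced norm $\Nrd_E\colon E\to T$ of the Azumaya
algebra $E$ is the restriction of $\Nrd_{q(E)}$, since reduced norms
commute with scalar extension. See \cite{HwW} for this background.

Now let $(F,v)$ be a henselian valued field and $D$ a central division
algebra over $F$. Then $v$ extends uniquely to $D$ and to every
algebraic extension of $F$. We write $V_D$, $M_D$ and $\ov D$ for the
valuation ring, its maximal ideal and the residue division ring, and
$$
U_D\ =\ 1+M_D
$$
for the group of principal units. The same notation is used for fields.
All roots of the minimal polynomial of $a\in D$ over $F$ have value
$v(a)$; in particular $v(a)=0$ if $a\in D^{(1)}$. The graded division
algebra $\gr(D)$ has components
$\{a\mid v(a)\ge\gamma\}/\{a\mid v(a)>\gamma\}$, so $\gr(D)_0=\ov D$.
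Sending $a$ to its class in degree $v(a)$ gives an exact sequence
\begin{equation}\label{rho}
1\ \longrightarrow\ U_D\ \longrightarrow\ D^*\
\stackrel{\rho}{\longrightarrow}\ \gr(D)^*\ \longrightarrow\ 1.
\end{equation}

A finite field extension $L/F$ is \emph{tame} if $\ov L/\ov F$ is
separable and the integer $[L:F]/[\ov L:\ov F]$ is nonzero in $\ov F$.
Such an extension is separable, its Galois closure is tame, and $L/K$
and $K/F$ are tame for each intermediate field $K$ (see \cite{TW},
Appendix~A). The algebra $D$ is \emph{tame} if it satisfies the
following conditions, which are equivalent to each other and to the
other usual definitions by \cite{HwW}, Prop.~4.3:
\begin{itemize}
\item[(T1)] $\gr(D)$ has center $\gr(F)$, and $[\gr(D):\gr(F)]=[D:F]$;
\item[(T2)] some maximal subfield of $D$ is tame over $F$.
\end{itemize}

We need the graded reduced norm only in degree $0$. The next lemma is
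the relevant part of \cite{HW}, Prop.~3.2 and Cor.~4.4, and the argument
for (ii) follows the idea used there.

\begin{lemma}\label{norms}
\textup{(i)} If $E$ is a graded division algebra, then
$E^{(1)}\subseteq E_0$.

\textup{(ii)} If $D$ is tame and $a\in V_D$, then
$\Nrd_{\gr(D)}(\ov a)=\ov{\Nrd_D(a)}$.
\end{lemma}

\begin{proof}
(i) Let $e\in E^{(1)}$ have degree $\gamma$. In a homogeneous $T$-base of
$E$ with degrees $\gamma_i$, left multiplication by $e$ has matrix
entries of degrees $\gamma+\gamma_j-\gamma_i$. Its determinant, which is
$1$, thus has degree $[E:T]\gamma$. Hence $\gamma=0$.

(ii) Let $T=\gr(F)$ and $n=\ind(D)$. The minimal polynomial of $a$ over
$F$ lies in $V_F[x]$. By Hensel's Lemma its reduction is a power of one
irreducible polynomial, necessarily the minimal polynomial $h$ of
$\ov a$ over $\ov F=T_0$. This $h$ is also the minimal polynomial of
$\ov a$ over $q(T)$. Indeed, a linear dependence over $q(T)$ among
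elements of degree $0$ gives one over $T_0$, on clearing denominators,
taking a homogeneous component, and dividing by a unit of $T$. By (T1),
the reduced characteristic polynomial of $\ov a$ in $q(\gr(D))$ is
therefore $h^{n/\deg h}$, which is the reduction of that of $a$ in $D$.
Now compare constant terms.
\end{proof}

\section{$\SK$ of a tame division algebra and of its graded ring}
\label{valued}

Throughout this section $F$ is a henselian valued field. We begin by
writing principal units as values of a norm polynomial. What matters is
that the same polynomial works over every finite extension of $F$, tame
or not.

\begin{lemma}\label{theta}
Let $L/F$ be a tame Galois extension with group $G$. There is
$\theta\in V_L$ with $\Tr_{L/F}(\theta)=1$. For any such $\theta$, the
polynomial
$$
P(x)\ =\ \prod_{\sigma\in G}\big(1+\sigma(\theta)x\big)\ \in\ V_F[x]
$$
maps $M_K$ onto $U_K$ for every finite field extension $K$ of $F$.
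In particular, $N_{L/F}(U_L)=U_F$.
\end{lemma}

\begin{proof}
The extension $\ov L/\ov F$ is Galois and $G$ maps onto its group
(\cite{EP}, \S5.2). The kernel has order $e=[L:F]/[\ov L:\ov F]$, which
is nonzero in $\ov F$. For $y\in V_L$ we have
$\ov{\Tr_{L/F}(y)}=e\Tr_{\ov L/\ov F}(\ov y)$. Choose $y$ making this
nonzero, and take $\theta=y/\Tr_{L/F}(y)$.

We have $P=1+x+(\text{higher terms})$. So for $u\in U_K$, the reduction
of $P-u$ has $0$ as a simple root. Hensel's Lemma, which does not require
a monic polynomial (\cite{EP}, Th.~4.1.3), gives $m\in M_K$ with
$P(m)=u$. Finally, $N_{L/F}(U_L)\subseteq U_F$ as $G$ preserves $U_L$,
and equality holds because $N_{L/F}(1+\theta m)=P(m)$ for $m\in M_F$.
\end{proof}

With $L$ and $G$ as in the lemma, let
$$
I_G(U_L)\ =\ \big\langle\, \sigma(u)/u \mid \sigma\in G,\ u\in U_L
\,\big\rangle .
$$
Every element of $U_L$ of norm $1$ lies in $I_G(U_L)$. This fact is
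proved in Lemma~\ref{normone}.

\begin{theorem}[Congruence Theorem]\label{congruence}
If $D$ is a tame central division algebra over $F$, then
$U_D\cap D^{(1)}\subseteq D'$.
\end{theorem}

\begin{proof}
We may assume $n=\ind(D)>1$, so $F$ is infinite. By (T2), $D$ is split by
a tame Galois extension $L/F$. Take $G$, $\theta$ and $P$ as in
Lemma~\ref{theta}. The group $G$ acts on $B=D\otimes_FL\cong M_n(L)$
through the second factor, and the determinant
$\Nrd_B\colon B^*\to L^*$ is surjective and $G$-equivariant. View $B$ as
a right $D$-vector space, and define the \emph{transfer}
$$
\tau\colon B^*\to D^*/D',\qquad
\tau(b)\ =\ \ddet(\text{left multiplication by $b$ on $B$}).
$$
Each $\sigma\in G$ is a $D$-linear automorphism of $B$ which conjugates
multiplication by $w\in B^*$ into multiplication by $\sigma(w)$. So
$\tau$ kills every $\sigma(w)w^{-1}$, and the determinants of these
elements include all the generators of $I_G(U_L)$. Also $\tau$ kills
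$\ker(\Nrd_B)=\SL_n(L)$, the commutator subgroup of $\GL_n(L)$. Hence
\begin{equation}\label{kills}
\tau(b)=1\quad\text{whenever}\quad \Nrd_B(b)\in I_G(U_L).
\end{equation}

Now let $a\in U_D\cap D^{(1)}$. Lemma~\ref{theta}, with $K=F(a)$, gives
$m\in M_{F(a)}$ with $P(m)=a$. Put
$$
b\ =\ 1+m\otimes\theta\ \in\ F(a)\otimes_FL\ \subseteq\ B.
$$
Then $\prod_{\sigma\in G}\sigma(b)=P(m)\otimes1=a\otimes1$. So $b$ is a
unit, and $c=\Nrd_B(b)$ satisfies $N_{L/F}(c)=\Nrd_D(a)=1$. Moreover
$c=\prod_{i=1}^n(1+m_i\theta)$, where the $m_i$ are the roots of the
reduced characteristic polynomial of $m$. These have positive value, so
$c\in U_L$. By Lemma~\ref{normone} and \eqref{kills}, $\tau(b)=1$.

On the other hand, let $\Theta$ be the matrix of multiplication by
$\theta$ in an $F$-base of $L$. This is also a $D$-base of $B$, and in it
multiplication by $b$ has matrix $I+m\Theta$. The entries lie in the
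field $F(a)$, so
$$
\tau(b)\ =\ \det(I+m\Theta)\,D'\ =\ P(m)\,D'\ =\ aD'.
$$
Thus $a\in D'$.
\end{proof}

The first comparison theorem follows by the same formal steps as in
\cite{HW}.

\begin{theorem}\label{tame}
For every tame central division algebra $D$ over a henselian valued
field $F$, the map $\rho$ induces an isomorphism
$\SK(D)\cong\SK(\gr(D))$.
\end{theorem}

\begin{proof}
Let $E=\gr(D)$. We have $\rho(D')=E'$ by \eqref{rho}, and
$\rho(D^{(1)})\subseteq E^{(1)}$ by Lemma~\ref{norms}(ii). If
$a\in D^{(1)}$ and $\rho(a)\in E'$, then $a\in(U_D\cap D^{(1)})D'=D'$ by
Th.~\ref{congruence}. So $\rho$ induces an injection $\SK(D)\to\SK(E)$.

For surjectivity, let $K$ be a maximal subfield of $D$ which is tame
over $F$, and let $L$ be its Galois closure. By Lemma~\ref{theta},
$$
U_F\ =\ N_{L/F}(U_L)\ \subseteq\ N_{K/F}(U_K)\ \subseteq\ \Nrd_D(U_D).
$$
Given $e\in E^{(1)}$, Lemma~\ref{norms} shows that $e=\rho(a)$ with
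$v(a)=0$ and $\Nrd_D(a)\in U_F$. Choose $u\in U_D$ with
$\Nrd_D(u)=\Nrd_D(a)$. Then $au^{-1}\in D^{(1)}$ and $\rho(au^{-1})=e$.
\end{proof}

\section{Stability under passage to the quotient division algebra}
\label{quotient}

We first prove a lemma about polynomials in a central variable.
Composition factors are used here as in \cite{HW}, \S5, which follows
\cite{PY}. The determinant of a companion matrix takes the place of the
Euclidean descent carried out there.

\begin{lemma}\label{companion}
Let $A$ be a central division algebra over a field $k$. Let
$f,g\in A[t]$ have leading coefficients $\alpha,\beta$, and suppose that
$f(1)$ and $g(1)$ are nonzero. If the reduced norms
$\Nrd(f),\Nrd(g)\in k[t]$ agree up to a factor in $k^*$, then
$$
f(1)\alpha^{-1}\ \equiv\ g(1)\beta^{-1}\pmod{A'}.
$$
\end{lemma}

\begin{proof}
Replace $f$ and $g$ by $f(t+1)\alpha^{-1}$ and $g(t+1)\beta^{-1}$. They
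are now monic with nonzero constant terms, and we must show
$f(0)\equiv g(0)$.

Let $R=A[t]$, write $f=t^d+f_{d-1}t^{d-1}+\dots+f_0$, and consider the
right $R$-module $W=R/fR$. In the $A$-base $1,t,\dots,t^{d-1}$ of $W$,
multiplication by $-t$ has matrix
$$
\begin{pmatrix}
0&\cdots&0&f_0\\
-1&&&f_1\\
&\ddots&&\vdots\\
&&-1&f_{d-1}
\end{pmatrix},
$$
which is invertible with Dieudonn\'e determinant $f(0)A'$. (If $d=0$,
then $W=0$ and $f(0)=1$.) Computing instead in a base adapted to a
composition series, we see that $f(0)A'$ depends only on the composition
factors of the $R$-module $W$. It remains to recover these from
$\Nrd(f)$, given up to a constant.

Let $\chi_W$ be the characteristic polynomial of $t$ on the $k$-vector
space $W$. As a $k[t]$-module, $W$ is the cokernel of left
multiplication by $f$ on the free module $R$. By the Smith normal form,
$\chi_W$ is, up to a constant, the determinant $\Nrd(f)^{\ind(A)}$ of
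that map. Also $\chi_W$ is the product of the polynomials $\chi_S$ of the
composition factors $S$ of $W$. By Schur's Lemma each $S$ is killed by a
monic irreducible $p\in k[t]$, so $\chi_S$ is a positive power of $p$.
And $p$ determines $S$ up to isomorphism, because
$R/pR=A\otimes_k\big(k[t]/(p)\big)$ is a simple artinian ring. So the
multiplicity of $S$ in $W$ is determined by the exponent of $p$ in
$\chi_W$.
\end{proof}

\begin{theorem}\label{stability}
For every graded division algebra $E$, the inclusion $E\subseteq q(E)$
induces an isomorphism $\SK(E)\cong\SK(q(E))$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the grade group and $T$ the center of $E$, and put
$k=q(T)$ and $Q=q(E)$. Every element of $Q^*$ has the form $bc^{-1}$
with nonzero $b\in E$ and $c\in T$.

For injectivity we repeat the argument of \cite{HW}, Lemma~5.5. Order
$\Gamma$, and let $\lambda(b)$ be the lowest nonzero homogeneous
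component of $b\in E\setminus\{0\}$. Then $\lambda$ is multiplicative, so
$bc^{-1}\mapsto\lambda(b)\lambda(c)^{-1}$ is a well-defined homomorphism
$Q^*\to E^*$. It is the identity on $E^*$ and takes $Q'$ into $E'$. Hence
$E^*\cap Q'=E'$.

For surjectivity, let $a=bc^{-1}\in Q^{(1)}$, and let
$\Delta\subseteq\Gamma$ be the finite set of degrees occurring in $b$ or
$c$. There is a homomorphism $\varphi\colon\Gamma\to\qq$ which is
injective and integer-valued on $\Delta$. To find one, take a linear
form on $\Gamma\otimes_{\mathbb Z}\qq$ which vanishes on no difference of
distinct elements of $\Delta$, and multiply it by a suitable integer.

Let $\Omega$ be the quotient field of the group algebra
$k[\,t^r\mid r\in\qq\,]$, and let $Q_\Omega=Q\otimes_k\Omega$. Consider
the ring homomorphism
$$
\psi\colon E\to Q_\Omega,\qquad
\psi\Big(\sum_\gamma e_\gamma\Big)\ =\
\sum_\gamma e_\gamma\,t^{\varphi(\gamma)}\qquad(e_\gamma\in E_\gamma).
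$$
Setting every $t^r$ equal to $1$ recovers $e$ from $\psi(e)$. So $\psi$
maps $T\setminus\{0\}$ into $\Omega^*$, and it extends to $Q$, with
$\psi(k)\subseteq\Omega$. The resulting map
$Q\otimes_{k,\psi}\Omega\to Q_\Omega$ is an isomorphism, since both sides
are central simple $\Omega$-algebras of the same dimension. As reduced
norms commute with scalar extension,
\begin{equation}\label{psinorm}
\Nrd_{Q_\Omega}(\psi(x))\ =\ \psi(\Nrd_Q(x))\qquad\text{for all }x\in Q.
\end{equation}

For a large integer $N$, both $f=t^N\psi(b)$ and $g=t^N\psi(c)$ lie in
$Q[t]$. Since $\Nrd_Q(b)=\Nrd_Q(c)$, equation \eqref{psinorm} gives
$\Nrd(f)=\Nrd(g)$. Because $\varphi$ is injective on $\Delta$, the
leading coefficients $\alpha$ of $f$ and $\beta$ of $g$ are single
homogeneous components of $b$ and $c$, so they lie in $E^*$. By
Lemma~\ref{companion},
$$
a\ =\ f(1)g(1)^{-1}\ \equiv\ \alpha\beta^{-1}\pmod{Q'}.
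$$
In particular $\alpha\beta^{-1}$ has reduced norm $1$. Thus the class of
$a$ comes from $E^{(1)}$.
\end{proof}

\begin{remark}\label{torsionfree}
The same proof shows that $Q^*/E^*Q'$ is torsion-free, a result of
\cite{KKW}. Suppose $a=bc^{-1}\in Q^*$ and $a^r\in E^*Q'$ with $r\ge1$.
Then $u=\Nrd_Q(a)^r$ lies in $T^*$, so it is homogeneous. Define $\psi$
as above, and multiply $\psi(b)$ and $\psi(c)$ by separate powers of $t$
to get $f,g\in Q[t]$ with nonzero constant terms. By \eqref{psinorm},
$\Nrd(f)^r=ut^s\Nrd(g)^r$ for some $s\in\qq$. Neither norm vanishes at
$t=0$, so $s=0$ and $\Nrd(f)/\Nrd(g)$ is constant.
Lemma~\ref{companion} now gives $a\in E^*Q'$.
\end{remark}

\appendix
\section{Principal units of norm one}\label{units}

The following lemma says that $\widehat H^{-1}(G,U_L)=1$. It is part of
the cohomological triviality of principal units in a tame extension,
which is familiar for local fields. We include a direct proof, using the
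standard reductions in the cohomology of finite groups
(cf.~\cite{S}, Ch.~IX). It depends only on Lemma~\ref{theta}.

\begin{lemma}\label{normone}
Let $L$ be a tame Galois extension of a henselian field $F$, with
group $G$. If $c\in U_L$ and $N_{L/F}(c)=1$, then $c\in I_G(U_L)$.
\end{lemma}

\begin{proof}
We use induction on $\ell=|G|$. If $G=\langle\sigma\rangle$ is cyclic,
take $\theta$ as in Lemma~\ref{theta} and form the Hilbert~90 sum
$$
u\ =\ \theta+c\,\sigma(\theta)+c\,\sigma(c)\,\sigma^2(\theta)+\dots+
c\,\sigma(c)\cdots\sigma^{\ell-2}(c)\,\sigma^{\ell-1}(\theta).
$$
Then $u\equiv\Tr_{L/F}(\theta)=1\pmod{M_L}$ and $c\,\sigma(u)=u$. So
$c=u/\sigma(u)\in I_G(U_L)$.

Suppose next that $G$ has a normal subgroup $H$ other than $1$ and $G$,
and let $K=L^H$. The norm $N_{L/K}\colon U_L\to U_K$ is $G$-equivariant,
and it is surjective by Lemma~\ref{theta}. So it maps $I_G(U_L)$ onto
$I_{G/H}(U_K)$, which contains $N_{L/K}(c)$ by induction. After dividing
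$c$ by an element of $I_G(U_L)$, we may thus assume $N_{L/K}(c)=1$. Then
$c\in I_H(U_L)\subseteq I_G(U_L)$, again by induction.

In the remaining case $G$ is simple and not cyclic, so each Sylow
subgroup $H$ is proper. Write $G$ as a disjoint union of cosets
$H\sigma_i$. The element $\prod_i\sigma_i(c)$ has norm $1$ over $L^H$, so
it lies in $I_H(U_L)$ by induction. It is congruent to $c^{|G:H|}$ modulo
$I_G(U_L)$; hence $c^{|G:H|}\in I_G(U_L)$. The indices of the Sylow
subgroups have greatest common divisor $1$, so $c\in I_G(U_L)$.
\end{proof}

\end{document}
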